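\documentstyle[prl,aps,twocolumn]{revtex}

\begin{document}
\draft
\title{Sharp threshold for current bistability in quantum wires
at arbitrary temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A necessary and sufficient condition for current bistability is derived
for an adiabatically contacted Luttinger liquid with one impurity of
arbitrary scaling dimension $\Delta<1/2$. Starting from the exact current
of the boundary sine-Gordon model, we prove that the differential
conductance has a single peak at zero temperature, that the peak grows as
$\Delta$ decreases, and that its height is never reached at any finite
temperature. One critical interaction strength therefore decides whether
a wire is bistable at any temperature at all. The known restriction to
interaction parameters below $g\approx 0.2$ is special to one channel.
For $M$ locked channels, the threshold approaches the noninteracting
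value as $1-g_c\sim M^{-1/2}$.
\end{abstract}

\narrowtext

A single impurity in a Luttinger liquid (LL) \cite{kane92} is one of the
few interacting transport problems that can be solved far from
equilibrium \cite{fls}. Egger, Grabert, Koutouza, Saleur, and Siano
\cite{egkss} combined this solution with boundary conditions describing
the reservoirs of a quantum wire (QW). They found an S-shaped
current-voltage relation at low temperature for a spinless channel with
interaction parameter below $g\approx 0.2$. Koutouza, Siano, and Saleur
\cite{kss} located the $T=0$ onset numerically at $1/g\approx 4.83$ and
estimated the temperature at which the loop disappears. The
finite-temperature impurity current is now available from the Bethe
ansatz for rational couplings \cite{boulat}, from series expansions
\cite{honer}, and, through the work of Bazhanov, Lukyanov, and
Zamolodchikov (BLZ), from a Schr\"odinger equation
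\cite{blz0,blz1,blz2,dt}. To our knowledge, however, it has not been
shown that the threshold is unique, or that heating cannot produce
bistability beyond it. The second point is not obvious. The current at
$T>0$ is in general not a Fermi-function average of the $T=0$ current,
and its $T^2$ correction has either sign \cite{kss,wes}. In this Letter
we settle both questions, and show that bistability reaches much weaker
interactions in wires with several channels.

Our results concern the differential conductance $\mu(W,T)$ of an
infinite LL with one impurity at bias $W$, normalized to its clean value.
They hold for every real scaling dimension $0<\Delta<1/2$ of the
backscattering (BS) operator.

(i) At $T=0$, $\mu$ rises strictly from 0 to a {\em single maximum}
$\mu_*(\Delta)>1$ and then falls strictly to 1. The function
$\mu_*(\Delta)$ is continuous and strictly decreasing, with
\begin{equation}\label{bounds}
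(4e\Delta)^{-1/2}<\mu_*(\Delta)<(2\Delta)^{-1/2}\;,
\end{equation}
where $e=2.718\ldots$

(ii) For {\em all temperatures} $T>0$ and all voltages,
\begin{equation}\label{main}
\mu(W,T)<\mu_*(\Delta)\;.
\end{equation}
This is the central result, and the constant is optimal.

(iii) The QW has a multivalued current at some temperature
{\em if and only if}
\begin{equation}\label{crit}
(1-g)\,\mu_*(\Delta)>1\;.
\end{equation}
In that case the $T=0$ curve has exactly two turning points. For $M$
locked channels, Eq.~(\ref{crit}) holds whenever $M\ge 4eg/(1-g)^2$, so
that {\em any} repulsion suffices for large enough $M$.

We take from earlier work the stationary model of Ref.~\cite{egkss} and
the two exact expressions (\ref{series0}) and (\ref{blz}) for the
impurity current. Statements (i)--(iii) are derived from these without
numerical input.

{\sl Wire, impurity and reservoirs.~---}
Consider a long QW with $M$ equivalent channels, whose total charge mode
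is a LL with parameter $g<1$. The electron charge, $\hbar$ and $k_B$ are
set to one. The impurity contributes the energy
$\lambda\cos(2\pi{\cal Q}/q)$, where ${\cal Q}$ is the charge that has
passed it and $q$ is the charge per period. This operator has dimension
\begin{equation}\label{dim}
\Delta=Mg/q^2\equiv 1/p\;,
\end{equation}
and defines the scale $T_B\propto\lambda^{1/(1-\Delta)}$. The spinless
wire of Ref.~\cite{egkss} has $M=q=1$.

Summed over channels, the radiative boundary conditions \cite{eg} for the
mean density $\rho$ read $g^{-2}\rho\pm I/v_F=\pm MU/2\pi v_F$ at the
left and right ends. Here $U$ is the applied voltage and $I$ the current.
The density drops across the impurity by $Mg^2V/\pi v_F$, where $V$ is
the four-terminal voltage. Subtracting the two conditions gives
$U=V+2\pi I/M$. The impurity itself is described by the boundary
sine-Gordon model at a self-consistent bias $W$, with $I=Mg(W-V)/2\pi$.
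In terms of $J=W-V$,
\begin{equation}\label{load}
I=\frac{Mg}{2\pi}\,J(W)\;,\qquad U=W-(1-g)J(W)\;.
\end{equation}
For $M=1$, these are the equations of Ref.~\cite{egkss}. At given
$\Delta$, the charge $q$ only sets the voltage unit in $J(W)$, and we
put it to one there. Since $J$ is odd, we take $W>0$. With
$\mu=\partial J/\partial W$,
\begin{equation}\label{slopeU}
\partial U/\partial W=1-(1-g)\mu\;.
\end{equation}
Different $W$ at the same $U$ carry different currents, so bistability is
decided by the largest value of $\mu$.

{\sl Conductance peak at zero temperature.~---}
With $t=2(p-1)\ln(W/T_B)+{\rm const}$, the strong-BS expansion of
Refs.~\cite{fls,egkss} gives the $T=0$ conductance
\begin{eqnarray}
\mu_0(t)&=&\sum_{j=1}^\infty(-1)^{j+1}c(j)\,e^{jt}\;,\label{series0}\\
c(s)&=&\frac{\sqrt{\pi}\,\Gamma(1+ps)\,e^{-\kappa s}}
{\Gamma(1+s)\,\Gamma(\frac12+(p-1)s)}\;,\nonumber
\end{eqnarray}
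where $e^\kappa=p^p/(p-1)^{p-1}$. The series converges for $t<0$ and is
continued analytically to all real $t$. For ${\rm Re}\,s\ge0$, the
function $c(s)$ has no zeros or poles, $c(0)=1$, and $c(s)$ tends to
$c_\infty=\sqrt{p/2}$ at infinity. The reflection formula of the
$\Gamma$ function yields, for $p>2$,
\begin{eqnarray}
c(i\eta)\,c(-i\eta)&=&c_\infty^2\,[1-\hat K(\eta)]\;,\label{cc}\\
\hat K(\eta)&=&\sinh[(p-2)\pi\eta]/\sinh(p\pi\eta)\;.\nonumber
\end{eqnarray}
Here $\hat K$ is the Fourier transform of a Poisson kernel of a strip.
Thus $K(t)$ is even and positive, with mass $1-2\Delta$.

We regard $K$ as the step distribution of a random walk that can
terminate. The Wiener-Hopf theorem for such walks \cite{feller} states
that
\begin{equation}\label{wh}
\delta-K=(\delta-n)*(\delta-\check n)\;,\qquad
\check n(\tau)=n(-\tau)\;.
\end{equation}
The star denotes convolution, and the ladder height distribution $n$ is
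{\em nonnegative}, supported on $\tau>0$, and of mass less than one. Let
$\tilde n(s)$ be its Laplace transform. The ratio
$r(s)=c(s)/\{c_\infty[1-\tilde n(s)]\}$ and its inverse are bounded and
analytic for ${\rm Re}\,s>0$, and $r(i\eta)r(-i\eta)=1$. Continuing $r$
by $1/r(-s)$ gives a bounded entire function, so $r=r(+\infty)=1$. Hence
$c(s)$ is the Laplace transform of ${\cal C}=c_\infty(\delta-n)$, and
Eq.~(\ref{series0}) sums to
\begin{equation}\label{mu0}
\mu_0=\ell*{\cal C}*\Theta\;,\qquad
\ell(t)=\frac{1}{4\cosh^2(t/2)}\;,
\end{equation}
with the step function $\Theta$. On $t>0$, the function
$Z_0={\cal C}*\Theta$ decreases from $c_\infty$ to 1. In particular,
$0<\mu_0<c_\infty$, which is the upper bound in Eq.~(\ref{bounds}).

The shape of the curve follows from
\begin{equation}
\frac{\mu_0'(t)}{c_\infty\ell(t)}
=1-\int_0^\infty d\tau\,n(\tau)\,\frac{\ell(t-\tau)}{\ell(t)}\;.
\end{equation}
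The ratio under the integral increases strictly with $t$, from
$e^{-\tau}$ to $e^{\tau}$. Moreover, $\int n\,e^\tau d\tau=\infty$,
because $c(s)$ has a pole at $s=-1/p$. Therefore $\mu_0'$ changes sign
exactly once, from positive to negative.

For the lower bound, note that $2\ell$ is a probability density on
$\tau>0$ with tail $2/(1+e^\tau)\le e^{-\tau/2}$. Since $Z_0$ decreases,
\[
2\mu_0(0)\ge\frac12\int_0^\infty e^{-\tau/2}Z_0\,d\tau
=c(1/2)=p\,e^{-\kappa/2}\;.
\]
With $e^\kappa<ep$, this completes Eq.~(\ref{bounds}).

To compare different $p$, we use the representation
\begin{eqnarray}
\ln c(s)&=&\int_0^\infty\frac{d\tau}{\tau}\,(1-e^{-s\tau})\,
\Lambda_p(\tau)\;,\label{levy}\\
\Lambda_p&=&\frac{1}{e^\tau-1}-\frac{1}{e^{\tau/p}-1}
+\frac{1}{2\sinh x}\;,\nonumber
\end{eqnarray}
with $x=\tau/[2(p-1)]$. It follows by integrating the standard integral
for the trigamma function twice. With $z=\tau/2p$,
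\[
\tau\,\partial_p\Lambda_p=\frac{x^2\cosh x}{\sinh^2x}
-\frac{z^2}{\sinh^2z}\;.
\]
For $p\ge2$ we have $z\ge x/2$, so the last term is at most
$x^2(1+\cosh x)/(2\sinh^2x)$, and $\partial_p\Lambda_p>0$. For
$2\le p_1<p_2$, the ratio $c_{p_1}/c_{p_2}$ is then the Laplace transform
of a compound Poisson distribution, with weight $\sqrt{p_1/p_2}$ at the
origin. By Eq.~(\ref{mu0}), the curve $\mu_0(t)$ for $p_1$ is an average
of translates of the curve for $p_2$. It follows that
\begin{equation}\label{compare}
\sqrt{p_1/p_2}\;\mu_*(1/p_2)<\mu_*(1/p_1)<\mu_*(1/p_2)\;.
\end{equation}
This proves (i) \cite{foot1}. It also shows that $\sqrt\Delta\,\mu_*$
decreases to a limit $m_0\ge(4e)^{-1/2}$ as $\Delta\to0$.

{\sl Finite temperature and barrier scattering.~---}
Let $p>2$ and $T>0$, and define
\[
k=W/2\pi T\;,\quad \omega=2\pi\Delta k\;,\quad n_B=1/(e^\omega-1)\;.
\]
BLZ \cite{blz1,blz2} express the current through the equation
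\begin{equation}\label{schr}
-\chi''+\left(e^{2py}+b\,e^{2y}\right)\chi=k^2\chi\;,
\end{equation}
where $b\propto(T_B/T)^{2-2\Delta}$ is positive and independent of $W$.
Take the solution with $\chi\simeq e^{-py/2}\exp(-e^{py}/p)$ as
$y\to+\infty$. This asymptotic form holds for
$|{\rm Im}\,y|<3\pi/2p$, and $\chi$ is entire in $b$ \cite{dt}. As
$y\to-\infty$, it behaves as $D(b)e^{iky}+D(b^*)^*e^{-iky}$. With
$A(b)=D(b)/D(0)$, the BLZ result is
\begin{equation}\label{blz}
V=4\pi T\;{\rm Im}\;b\,\partial_b\ln A(b)\;.
\end{equation}
It goes over into the $T=0$ solution as $T\to0$ \cite{blz0}.

Two known properties of $A$ are needed \cite{blz0,blz2,dt}. It is entire
of order less than one, so $A=\prod_j(1-b/b_j)$. For $|b|\to\infty$ in
any closed sector within $|\arg b|<\pi$,
\begin{equation}\label{asym}
\ln A=C_p\,b^{\,p/(2p-2)}+(ik/2)\ln b+O(1)\;,
\end{equation}
with $C_p>0$ \cite{foot2}. The estimate is locally uniform in complex $k$
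and may be differentiated in $k$ and $\ln b$.

We first locate the zeros. The flux ${\rm Im}\,\chi^*\chi'$ has the
derivative $({\rm Im}\,b)\,e^{2y}|\chi|^2$, so
\begin{equation}\label{flux1}
k\left[|D(b)|^2-|D(b^*)|^2\right]
=-{\rm Im}\,b\int dy\,e^{2y}|\chi|^2\;.
\end{equation}
Since $D(b)$ and $D(b^*)$ cannot both vanish, all zeros obey
${\rm Im}\,b_j>0$. Next, $\psi(y)=\chi(y-i\pi\Delta/2)$ solves the
Schr\"odinger equation with the potential
\begin{equation}\label{pot}
\beta e^{2y}-e^{2py}\;,\qquad \beta=b\,e^{-i\pi\Delta}\;,
\end{equation}
and is an outgoing wave of unit flux at $+\infty$. Its flux balance reads
\begin{eqnarray}
&&k\left[e^{\omega/2}|D(b)|^2-e^{-\omega/2}|D(b^*)|^2\right]\nonumber\\
&&\qquad=1-{\rm Im}\,\beta\int dy\,e^{2y}|\psi|^2\;.\label{flux2}
\end{eqnarray}
Hence $A$ has no zeros in the closed half plane
\[
{\cal H}:\qquad \pi\Delta-\pi\le\arg b\le\pi\Delta\;,
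\]
and $u=\ln|A|^2$ is harmonic there. As $\Delta<1/2$, the ray
$\arg b=-\pi\Delta$ lies inside ${\cal H}$.

On the boundary of ${\cal H}$, $\beta$ is real, and Eq.~(\ref{flux2}) is
the quantum Wronskian relation of Ref.~\cite{blz0}. Dividing it by its
value at $b=0$, we find that the reflection probability of the potential
(\ref{pot}) obeys
\begin{equation}\label{RT}
1-R=\frac{1-e^{-\omega}}{|A(b)|^2}\;,\qquad
\frac{R}{1-R}=\frac{|A(b^*)|^2}{e^\omega-1}\;.
\end{equation}
On the ray $\arg b=\pi\Delta$, the potential is a {\em barrier}
($\beta>0$), and we keep the symbol $R$. On the opposite ray, it is a
downhill {\em slope} ($\beta<0$), and we write $R_s$.
Equation~(\ref{flux1}) shows that
\begin{equation}\label{order}
0\le R_s<e^{-\omega}<R<1\;.
\end{equation}
From now on $t=-p\ln|b|$, and convolutions act on this variable.

The current is determined by the barrier alone. The function
$G=u(b^*)-u(b)$ is harmonic and, by Eq.~(\ref{asym}), bounded for
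$0\le\arg b\le\pi\Delta$. It vanishes on the real axis, where its angular
derivative is $V/\pi T$, and it equals $\omega+\ln R$ on the other edge.
In the variable $p\ln b$, this sector is a strip of width $\pi$. The
Poisson formula for the strip, with
$\hat\ell(\eta)=\pi\eta/\sinh\pi\eta$, gives
$V=pT\,\ell*(\omega+\ln R)$. Therefore
\begin{equation}\label{muZ}
J=-pT\,\ell*\ln R\;,\qquad \mu=\ell*Z\;,
\end{equation}
where $Z=-\partial_\omega\ln R$. This has the form of the Bethe ansatz
expression \cite{fls}, but $p$ need not be an integer.

We will also need that {\em $R$ decreases with $t$}. By Eq.~(\ref{RT}),
this means that $v={\rm Re}\,b\,\partial_b\ln A$ is nonnegative on the
barrier ray. Consider the sector $-\pi/2\le\arg b\le\pi\Delta$, where $v$
is harmonic. It vanishes at $b=0$ and is positive for large $|b|$ by
Eq.~(\ref{asym}). On the edge $\arg b=-\pi/2$, every term of
$v=\sum_j{\rm Re}\,[b/(b-b_j)]$ is positive, since ${\rm Im}\,b_j>0$. A
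negative minimum of $v$ would thus be attained at a point $b$ of the
barrier ray. There, differentiating Eq.~(\ref{RT}) along the ray gives
$v(b^*)=v(b)/R<v(b)$. This is a contradiction, because $b^*$ belongs to
the sector.

{\sl Series solution and low bias.~---}
Consider the more general potential ${\cal U}=ae^{2py}+be^{2y}$ with real
$a$ and $b$. By a path we mean a sequence
$0=\gamma_0<\gamma_1<\dots<\gamma_m$, $m\ge0$, with steps of length $p$
or 1. A step carries the weight $w_j=a$ or $b$, respectively. The
solution with energy $-\nu^2$ that behaves as $e^{\nu y}$ at $-\infty$ is
\begin{equation}\label{frob}
f_\nu=e^{\nu y}\sum_{\rm paths}e^{2\gamma_my}
\prod_{j=1}^m\frac{w_j}{4\gamma_j(\gamma_j+\nu)}\;.
\end{equation}
The product $N=f_{ik}f_{-ik}$ obeys
$N'''+4k^2N'=4{\cal U}N'+2{\cal U}'N$. Solving this term by term gives
the everywhere convergent series
\begin{equation}\label{N}
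N=\sum_{\rm paths}e^{2\gamma_my}\prod_{j=1}^m
\frac{w_j\,(\gamma_j+\gamma_{j-1})}{2\gamma_j\,(\gamma_j^2+k^2)}\;.
\end{equation}

For $a=1$ and $b>0$, all terms are positive. In Milne's amplitude-phase
form \cite{milne}, the decaying solution is
$\chi\propto\sqrt N\sin(k\int_y^\infty dy'/N)$. Reading off its phase at
$-\infty$, we turn Eq.~(\ref{blz}) into
\begin{equation}\label{VN}
V=2W\int_{-\infty}^\infty dy\,\frac{N_b}{N^2}\;,\qquad
N_b=b\,\partial_bN\;,
\end{equation}
an explicit formula for all $W$ and $T$ \cite{foot3}. Its derivative is
\[
1-\mu=2\int\frac{dy}{N^2}\left[N_b+k\partial_kN_b
-\frac{2N_b}{N}\,k\partial_kN\right]\;.
\]
Since $\gamma_j\ge j$, the operator $-k\partial_k$ multiplies each term
of Eq.~(\ref{N}) by a number between 0 and $\sum_j2k^2/j^2=\pi^2k^2/3$.
The integrand is therefore positive for $k\le1/\pi$. Thus $\mu<1<\mu_*$
for $W\le2T$, which proves Eq.~(\ref{main}) at low bias.

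{\sl Reflection from the slope.~---}
For larger bias, we must control $\sigma=\partial_\omega\ln(1-R_s)$. We
now show that
\begin{equation}\label{sigma}
-1/\omega\le\sigma\le n_B\;.
\end{equation}
The idea is to continue $R_s$ to complex voltage.

For the slope, both weights in Eq.~(\ref{N}) are negative, namely $-1$
and $\beta$. Each path contributes a rational function of $k^2$ with
simple poles, so
\begin{equation}\label{pf}
N(y,k)=1-\sum_{\gamma>0}\frac{B_\gamma(y)}{k^2+\gamma^2}\;.
\end{equation}
The rearrangement converges absolutely. Indeed,
$|\gamma_i^2-\gamma_j^2|\ge|i-j|$, so the moduli of the residues of all
paths with $m$ steps add up to at most $|{\cal U}|^m2^{m-1}/(m-1)!$.

To find the sign of $B_\gamma$, we split the paths in Eq.~(\ref{frob}) at
the point $\gamma$ \cite{foot4}. Near $\nu=\gamma$, this gives
$f_{-\nu}\simeq h_\gamma f_\gamma/(\gamma-\nu)$, with
\[
h_\gamma=\sum_{{\rm paths},\ \gamma_m=\gamma}\frac{w_m}{4\gamma}
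\prod_{j=1}^{m-1}\frac{w_j}{4\gamma_j(\gamma_j-\gamma)}\;.
\]
Every factor in the product is positive, and $w_m<0$. Hence $h_\gamma<0$
and $B_\gamma=-2\gamma h_\gamma f_\gamma^2\ge0$. Using $N(y,0)=f_0^2$, we
rewrite Eq.~(\ref{pf}) as
\begin{equation}\label{posreal}
\frac{N}{k}=\frac{f_0^2}{k}+\sum_{\gamma>0}\frac{B_\gamma}{2\gamma^2}
\left(\frac1{k+i\gamma}+\frac1{k-i\gamma}\right)\;.
\end{equation}
For every $y$, this function has a positive real part in the half plane
${\rm Re}\,k>0$.

Now let $y\to+\infty$ at real $k$. Then $f_{ik}$ becomes a superposition
of the waves $e^{-py/2}e^{\pm i\xi}$, where $\xi=e^{py}/p$. Their
intensities are $k/(1-R_s)$ and $kR_s/(1-R_s)$. The average of
$e^{py}N/k$ over a $\xi$ interval of length $\pi$ therefore tends to
$(1+R_s)/(1-R_s)$. Functions with positive real part form a normal
family, so by Vitali's theorem the convergence extends to
${\rm Re}\,k>0$. It follows that $R_s$ continues analytically to
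${\rm Re}\,\omega>0$, with $|R_s|\le1$.

The function $\tilde R=e^\omega R_s$ grows at most exponentially. Its
modulus is at most one at the imaginary axis and, by Eq.~(\ref{order}),
on the positive real axis. The Phragm\'en-Lindel\"of theorem, applied to
each quadrant, gives $|\tilde R|\le1$ in the whole half plane. For real
$\omega$, the Schwarz-Pick lemma then yields
\begin{equation}\label{pick}
|\partial_\omega R_s|\le\frac{1-R_s^2}{2\omega}\;,\qquad
|\partial_\omega\tilde R|\le\frac{1-\tilde R^2}{2\omega}\;.
\end{equation}
The first inequality implies $\sigma\ge-1/\omega$. The second shows that
$(1-\tilde R)/\omega$ does not increase with $\omega$. Neither does
\[
\frac{1-R_s}{1-e^{-\omega}}
=1+\frac{1-\tilde R}{\omega}\;\frac{\omega}{e^\omega-1}\;,
\]
and its logarithmic derivative is $\sigma-n_B$. This establishes
Eq.~(\ref{sigma}).

{\sl Bound at arbitrary temperature.~---}
Let $W\ge2T$, and define $Q=\partial_\omega\ln[(1-R)/R]$, so that
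$Z=(1-R)Q$. The function $n_B-\partial_\omega u$ is harmonic in
${\cal H}$, and bounded by Eq.~(\ref{asym}). According to
Eq.~(\ref{RT}), it equals $RQ$ on the barrier ray, $\sigma$ on the slope
ray, and $Q-1$ on the interior ray $\arg b=-\pi\Delta$. In the variable
$p\ln b$, the half plane is a strip of width $p\pi$, and the interior ray
runs at distance $2\pi$ from the barrier edge. The Poisson formula gives
\begin{equation}\label{Q}
Q=S+K*(RQ)\;,\qquad S=1+K_s*\sigma\;.
\end{equation}
The kernel $K$ is the one met at $T=0$ in Eq.~(\ref{cc}). The second
kernel, with $\hat K_s=\sinh(2\pi\eta)/\sinh(p\pi\eta)$, is positive and
has mass $2\Delta$. Since $2\Delta/\omega=2T/W\le1$, Eq.~(\ref{sigma})
implies
\begin{equation}
0\le S\le\bar S\equiv1+2\Delta n_B\;.
\end{equation}

Because $K$ has mass less than one, Eq.~(\ref{Q}) is solved by iteration,
and all terms are nonnegative \cite{yang}. Hence $0\le Q\le\bar Q$, where
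$\bar Q$ solves the same equation with the constant source $\bar S$. As
$R$ decreases with $t$, so does every term in the iteration for $\bar Q$.
For $t\to\infty$, we have $R\to e^{-\omega}$ and
\[
\bar Q\to\frac{\bar S}{1-(1-2\Delta)e^{-\omega}}=1+n_B\;.
\]
Thus $F=R\bar Q-n_B$ decreases with $t$, and it is positive by
Eq.~(\ref{order}). The equation for $\bar Q$ now gives
\begin{equation}\label{Zbound}
0\le Z\le(1-R)\bar Q=1-(\delta-K)*F\;.
\end{equation}

At this point the factorization (\ref{wh}) enters again. The inverse
${\cal C}^{-1}=c_\infty^{-1}(\delta+n+n*n+\cdots)$ is a positive measure
of unit mass. We apply it to Eq.~(\ref{Zbound}) and obtain, for
$Y={\cal C}^{-1}*Z$,
\begin{equation}\label{Y}
0\le Y\le1-c_\infty^{-1}(\delta-\check n)*F<1\;.
\end{equation}
The last step holds because $\int n(\tau)F(t+\tau)d\tau<F(t)$ for a
positive decreasing $F$. Finally, Eqs.~(\ref{mu0}) and (\ref{muZ})
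combine to
\begin{equation}\label{final}
\mu=\ell*{\cal C}*Y=\int d\tau\,\mu_0'(\tau)\,Y(t-\tau)\;.
\end{equation}
By (i), $\mu_0'$ has a single positive lobe, whose area is $\mu_*$. With
Eq.~(\ref{Y}), we conclude that $\mu<\mu_*$. Together with the low-bias
case, this proves (ii).

{\sl Extent of the bistable regime.~---}
If $(1-g)\mu_*\le1$, Eqs.~(\ref{main}) and (\ref{slopeU}) show that
$U(W)$ increases strictly at every $T\ge0$, so the current is unique. If
$(1-g)\mu_*>1$, statement (i) shows that $\partial U/\partial W$ has the
sign sequence $+,-,+$ at $T=0$. Since $\mu_0>0$, the current grows with
$W$, and the $I$--$U$ curve is a single S, with exactly three currents
between its turning points. An inequality $U(W_1)>U(W_2)$ with $W_1<W_2$
persists at small $T>0$ by continuity. This proves (iii).

For the spinless wire, $\Delta=g$. The left side of Eq.~(\ref{crit}) is
continuous and strictly decreasing. By Eq.~(\ref{bounds}), it diverges as
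$g\to0$ and is less than one for $g\ge2-\sqrt3$. There is thus a unique
threshold $g_c(1)<2-\sqrt3$, for which the $T=0$ numerics of
Ref.~\cite{kss} give $g_c(1)\approx0.207$. For $g_c(1)\le g<1/2$, no
choice of temperature, voltage and impurity strength makes the wire
bistable.

Next consider $M\ge2$ channels whose density waves are locked to each
other, so that all relative modes are gapped. Examples with $M=2$ are the
spin-gapped Luther-Emery liquid \cite{le} and the density-wave phase of a
two-subband wire, where impurity pinning has been studied in
Refs.~\cite{gapped}. We assume that $T$, $T_B$ and the bias are far below
the gap. One period of the density wave carries $q=M$ electrons, so
$\Delta=g/M<1/2$, and the criterion (\ref{crit}) covers all $0<g<1$. The
threshold $g_c(M)$ is unique and increases strictly with $M$. By
Eq.~(\ref{bounds}), the wire is
\begin{eqnarray}
\mbox{never bistable if}\quad M&\le&2g/(1-g)^2\;,\nonumber\\
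\mbox{bistable at low $T$ if}\quad M&\ge&4eg/(1-g)^2\;.
\end{eqnarray}
The limit found below Eq.~(\ref{compare}) gives, for large $M$,
\begin{equation}
1-g_c(M)\simeq\frac{1}{m_0\sqrt M}\;,\qquad
\sqrt2\le\frac1{m_0}\le2\sqrt e\;.
\end{equation}
The reason is that $g$ plays two roles in a single channel. It sets the
feedback $1-g$ from the reservoirs, and also the quantum fluctuations
that round off the depinning peak. Locking suppresses the fluctuations
and leaves the feedback unchanged.

The criterion also bears on an unpolarized wire with gapless spin
excitations, where spin fluctuations were expected to remove the effect
\cite{egkss}. Here we rely in addition on the usual scaling argument for
selecting the dominant operator. The $2k_F$ BS term involves spin and has
dimension $(1+g)/2$. The $4k_F$ term involves only charge and has
dimension $2g$ \cite{kane92}. If both amplitudes are of first order in a
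weak impurity potential $\lambda$, the dimensionless $2k_F$ coupling at
the $4k_F$ scale $T_B\propto\lambda^{1/(1-2g)}$ is of order
$\lambda^{(1-3g)/(2-4g)}$. For $g<1/3$, it vanishes in the scaling limit,
leaving our model with $M=2$ and $q=1$. The threshold then solves
$(1-g)\mu_*(2g)=1$. By the monotonicity of $\mu_*$, it lies strictly
between $g_c(1)/2$ and $g_c(1)$. For such an impurity, spin lowers the
threshold by less than a factor of two.

In summary, the differential conductance of the boundary sine-Gordon
model with $\Delta<1/2$ attains its absolute maximum at a single voltage
and at zero temperature. This gives the exact condition (\ref{crit}) for
bistability, which locked multichannel wires can meet at arbitrarily weak
repulsion. Like Ref.~\cite{egkss}, we have dealt with the stationary
states of a long wire and not with their lifetime. We have not treated
$T>0$ for $\Delta\ge1/2$, where there is no peak at $T=0$, nor shown that
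the peak height is monotonic in $T$.

\begin{references}
\bibitem{foot1} For $1<p\le2$ there is no peak. The sign of $\Lambda_p$
is that of $\sinh z\,\sinh pz-\sinh[(p-1)z]\,\sinh[pz/(p-1)]$. The two
pairs of arguments have the same product, the second pair is spread at
least as widely, and $\ln\sinh e^x$ is convex. Hence $\Lambda_p\le0$,
${\cal C}$ is a probability measure, and $\mu_0$ increases from 0 to 1.
\bibitem{foot3} For $p\to\infty$, Eq.~(\ref{VN}) becomes
$J=2T\sinh(W/2T)/|I_{ik}(\sqrt b)|^2$, the quasiclassical result of
Refs.~\onlinecite{egkss,kss} with $\sqrt b=T_B/2T$. Its leading
high-temperature term is $V=(\pi T_B^2/4T)\,k/(1+k^2)$, whose smallest
slope $\partial V/\partial W$ is $-T_B^2/64T^2$, at $k=\sqrt3$. To this
order the loop closes at $T_c=T_B\sqrt{(1-g)/64g}$, which is half the
value quoted in those papers.
\end{references}

\end{document}
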